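# Covariant and tail-free two-point functions for the graviton and for massless fields of any integer spin in de Sitter spacetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the covariant analytic two-point functions of the traceless massless field of integer spin $s\ge1$ on de Sitter space of dimension $D\ge4$, for every gauge-fixing parameter $c\ne1$. The canonically normalized function is unique up to one pure-gauge term, and it is positive on gauge-invariant observables. In even dimensions it is rational, and its commutator (the two-point function of Krein quantization) vanishes identically off the light cone, if and only if $c=2/(D+2s-3)$. In odd dimensions the same value is the only one for which the commutator falls off as $Z^{-(D+s-3)}$, where $Z$ is the de Sitter invariant, and no covariant gauge does better. The four-dimensional graviton function is given in closed form.

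## I. Introduction

The Universe was close to de Sitter (dS) space during inflation and appears to be approaching it again. The long-distance behavior of gravitons on this background has therefore been debated for decades. Covariant two-point functions continued from the sphere [3,4] grow at large separation, although the growth does not reach gauge-invariant quantities [4–7].

Pejhan and Rahbardehghan [1] took another route through Krein quantization, in which the natural two-point function is the commutator. They wrote down a covariant four-dimensional graviton function that falls off as a power. That expression is given only away from the light cone, and it does not vanish at spacelike separation. In a sequel [2] they concluded that covariance and analyticity cannot hold together.

A related question is whether the field has a *tail*, meaning a commutator with support inside the light cone. Deser and Nepomechie found such support for gauge fields in constant curvature [8], while the physical modes can propagate on the cone [9]. For all integer spins in four-dimensional anti-de Sitter space, Gazeau and Hans [10] asserted that a special gauge, $c=2/(2s+1)$, confines propagation to the cone. In four-dimensional dS space this value removes logarithms from the solutions for $s=1$ [11] and $s=2$ [12].

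For the graviton in $D$ dimensions, the choice $1/(1-c)=(D+1)/(D-1)$ cancels the infrared divergence of the mode sums [7]. Moga and Skenderis [13] found that it leads to a very simple anti-de Sitter propagator, and suggested that a similar gauge exists for every spin. Bourne et al. [14] constructed the corresponding graviton Green functions on the sphere, in Euclidean signature.

The special gauge was thus known for $D=4$ and for $s\le2$. Here we construct the Lorentzian two-point function for all $s$ and $D$, and prove what this gauge achieves and that no other value of $c$ does. Put

$$c_*=\frac{2}{D+2s-3},\qquad \Delta=D+s-3 .$$

**Theorem.** *Let $s\ge1$, $D\ge4$ and $c\neq1$.*

1. *There is a covariant analytic two-point function $W_c$ that solves the gauge-fixed field equation. On all gauge-invariant observables it equals the positive canonical two-point function of the physical modes. It is unique up to a multiple of one pure-gauge kernel.*
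2. *Let $D$ be even. For $c=c_*$, $W_c$ is rational and its commutator is supported on the light cone. For every other $c$ the commutator has a tail.*
3. *Let $D$ be odd. For $c=c_*$, the commutator is $O(Z^{-\Delta})$ at large timelike separation. For every other $c$ it is not. No covariant gauge makes it $o(Z^{-\Delta})$.*

In the setting of [1], the power-law falloff is thereby improved to exact vanishing off the cone. Moreover, this commutator belongs to an analytic Wightman function that is positive on observables. We do not claim that the symmetric part of $W_c$ decays: for the graviton it grows, as in [4,7].

Section II presents the field equation and Sec. III the physical states. The plane wave solutions are studied in Sec. IV. Part 1 of the theorem is proved in Sec. V, and parts 2 and 3 in Sec. VI, which also contains the explicit graviton function and an extension to partially massless fields. Section VII concludes. Supporting calculations are in the Appendixes.

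## II. Massless fields in de Sitter space: the field equation

### A. Ambient space notation

We realize dS space as the hyperboloid $x^2=1$ in $\mathbb R^{1,D}$, with mostly plus signature. We set $d=D-1$ and $\lambda_\ell=\ell(\ell+d)$.

A symmetric traceless tensor of rank $r$ is written as a polynomial $\phi(x,u)$ of degree $r$ in a tangent vector $u$. It is determined by its values on complex null $u$. We write $\operatorname{grad}\phi$ for the trace-free part of $u\cdot\nabla\phi$, and $\operatorname{div}\phi=\nabla\cdot\partial_u\phi$. A traceless, divergence-free (TT) field has *degree* $\ell$ if $\Box\phi=(r-\lambda_\ell)\phi$.

An ambient tensor is called *harmonic of degree $\ell$* if it is homogeneous of degree $\ell$ in $x$ and

$$\partial_x^2\phi=\partial_x\cdot\partial_u\phi=\partial_u^2\phi=0. \tag{1}$$

Its Cartesian components then obey $\Box h=-\lambda_\ell h$ on the hyperboloid. The TT fields of degree $\ell$ are the harmonic tensors that are also tangent, $x\cdot\partial_u\phi=0$ [15]. Any ambient tensor defines a traceless field by restriction to null tangent $u$, and on such $u$ one has $\operatorname{grad}=u\cdot\partial_x$.

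For two points, put

$$Z=x\cdot x',\qquad p=u\cdot u',\qquad q=(u\cdot x')(u'\cdot x).$$

The light cone is $Z=1$, and timelike separation is $Z>1$. A *covariant kernel* is an $O(1,D)$-invariant traceless bitensor,

$$F=\sum_{k=0}^s g_k(Z)\,p^{s-k}q^k. \tag{2}$$

It is automatically symmetric under $(x,u)\leftrightarrow(x',u')$. Its antipodal image is $\check F(x,u;x',u')=F(-x,u;x',u')$.

### B. The gauge-fixed equation

The field equation is

$$E_c\phi\equiv L\phi+c\operatorname{grad}\operatorname{div}\phi=0,\qquad \operatorname{div}^2\phi=0, \tag{3}$$

with $L=-\Box+s-\lambda_{s-2}$. For $c=1$ this is Fronsdal's equation [15] restricted to traceless fields, the second condition being its trace. For $s=2$, $D=4$ and $c\ne0$, it is the traceless sector of the equation used in [1], with the same $c$.

On tensors of rank $s-1$ put $\tilde L=-\Box+s-1-\lambda_{s-1}$. Both $L$ and $\tilde L$ equal the Lichnerowicz operator minus $2(s-1)(s+d-2)$. Commuting derivatives gives

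$$L\operatorname{grad}=\operatorname{grad}\tilde L,\qquad \operatorname{div}L=\tilde L\operatorname{div},\qquad \operatorname{div}\operatorname{grad}\Lambda=-\tilde L\Lambda, \tag{4}$$

where the last identity holds for TT fields $\Lambda$.

## III. Physical states and observables

Use global coordinates $x=(\sinh t,\cosh t\;\mathbf n)$ with $\mathbf n\in S^d$. Let $Y_{j\sigma}$, $j\ge s$, be orthonormal TT harmonics of rank $s$ on $S^d$ [17]. They carry the $O(D)$ representations with Young diagrams $[j,s]$, and their Cartesian components are scalar harmonics of angular momentum $j$. All other parts of a rank-$s$ tensor, on $S^d$ or on dS space, carry diagrams whose second row is shorter than $s$.

The physical modes have Cartesian components $\phi_{j\sigma}=\psi_j(t)Y_{j\sigma}(\mathbf n)$. Here $\psi_j$ is the normalized Bunch–Davies scalar mode of squared mass $-\lambda_{s-2}$, which is well defined because $j>s-2$. These modes solve (3) for every $c$. Their canonical quantization gives

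$$W_{\rm phys}=\sum_{j\ge s,\,\sigma}\phi_{j\sigma}(x)\otimes\overline{\phi_{j\sigma}(x')}. \tag{5}$$

For $s=2$ this is the function of Higuchi and Weeks [18]. It is positive, but it is not a covariant kernel.

A *gauge-invariant observable* is the field smeared with a smooth, compactly supported, traceless tensor $J$ such that

$$\int J\cdot\operatorname{grad}\Lambda=0\quad\text{for all TT fields }\Lambda. \tag{6}$$

Smoothing over the dS group extends (6) to distributional $\Lambda$. The trace-free part of every Fronsdal source satisfies (6). In particular, so does the trace-free part of every conserved symmetric tensor when $s=2$.

## IV. The field solution

### A. Plane waves

We use the plane waves of [16], with polarizations as in [19]. Let $\xi=(1,\mathbf n)$, let $\zeta$ be a complex null vector tangent to $S^d$ at $\mathbf n$, and define

$$\omega=i\,x\cdot\xi,\qquad \chi=\frac{u\cdot\xi}{x\cdot\xi},\qquad K_{r,\ell}=\omega^\ell\,(u\cdot\zeta-\chi\,x\cdot\zeta)^r. \tag{7}$$

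Through $\zeta$, $K_{r,\ell}$ is also a traceless tensor on $S^d$.

Let $\mathcal T^\pm$ be the sets of complex points of the hyperboloid whose imaginary part is future or past timelike. In $\mathcal T^+$ we have $\operatorname{Re}\omega>0$, so $K_{r,\ell}$ is holomorphic there. Its boundary value is a distribution on dS space, smooth in $\mathbf n$ and entire in $\ell$.

Any function of the contractions of $x$ and $u$ with $\xi$ and $\zeta$ satisfies (1). Since $K_{r,\ell}$ is tangent, it is TT of degree $\ell$. The quantity $B=\omega(u\cdot\zeta-\chi\,x\cdot\zeta)$ obeys $u\cdot\partial_xB=0$, and $u\cdot\partial_x\omega=\chi\omega$. Hence

$$u\cdot\partial_xK_{r,\ell}=(\ell-r)\chi K_{r,\ell},\qquad K_{s,s-2}=u\cdot\partial_x\!\left[\frac{x\cdot\zeta}{\omega}B^{s-1}\right]. \tag{8}$$

The last bracket is TT, so $K_{s,s-2}$ is pure gauge.

### B. Two families of kernels

Let $\langle\,,\rangle$ denote the bilinear contraction of the $S^d$ indices, averaged over $S^d$. Primes denote evaluation at $(x',u')$. For $x,x'\in\mathcal T^+$ define

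$$\Phi_{r,\ell}=\langle K_{r,\ell},K'_{r,-d-\ell}\rangle, \tag{9}$$

$$U_\epsilon=\gamma\,\langle\chi K_{s-1,\,s-1+\epsilon},\ \chi'K'_{s-1,\,1-d-s-\epsilon}\rangle, \tag{10}$$

where $\epsilon$ is small and the constant $\gamma$ is fixed below. Both integrands are conformal densities on $S^d$, so both kernels are covariant. By Appendix A they continue holomorphically to $Z\notin(-\infty,-1]$.

As an ambient tensor in $x$, $U_\epsilon$ is harmonic of degree $s-2+\epsilon$ and satisfies $(x\cdot\partial_u)^2U_\epsilon=0$. By (8), its restriction is $\operatorname{grad}'$ of a field that is TT in $x'$. For $\epsilon\neq0$ it is also the gradient in $x$ of a TT field of degree $s-1+\epsilon$.

Next, $x\cdot\partial_uU_0$ is proportional to $\operatorname{grad}'\Phi_{s-1,s-1}$. This vanishes, because $\operatorname{grad}\Phi_{s-1,s-1}=0$ by (8) and covariant kernels are symmetric. Thus $U_0$ is TT of degree $s-2$.

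At $x=x'=x_0\equiv(i,\mathbf 0)$ we have $\omega=1$, $\chi=i\,u\cdot\mathbf n$ and $K_{r,\ell}=(u\cdot\zeta)^r$. Taking $u'=\bar u$ shows that neither $U_0/\gamma$ nor $\Phi_{s,s-2}$ vanishes. By Appendix B they are proportional, and we choose $\gamma$ so that

$$U_0=\Phi_{s,s-2}. \tag{11}$$

## V. The two-point function

We impose the following requirements.

- **Covariance, symmetry and tracelessness.** $W$ has the form (2).
- **Analyticity.** The $g_k$ are holomorphic for $Z\notin[1,\infty)$, and the Wightman distribution is the boundary value from $\mathcal T^-\times\mathcal T^+$, as for the Bunch–Davies vacuum [16]. Locality follows.
- **Field equation.** $W$ solves (3) in $x$, and hence in $x'$.
- **Positivity and normalization.** $W(J,J')=W_{\rm phys}(J,J')$ for all $J,J'$ satisfying (6).

### A. Construction

Define

$$\Psi_c=\partial_\epsilon\big[\Phi_{s,s-2+\epsilon}-U_{\kappa\epsilon}\big]_{\epsilon=0},\qquad \kappa=\frac{1-c_*}{1-c}, \tag{12}$$

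$$W_c=\mathcal N\,\check\Psi_c,\qquad \mathcal N=\frac{(-1)^s(d+2s-3)\,\Gamma(d+s-3)}{(s-1)!\,(4\pi)^{D/2}\,\Gamma(D/2)}. \tag{13}$$

The first two requirements hold by Sec. IV. Equations (4) give

$$E_c\Phi_{s,\ell}=(\lambda_\ell-\lambda_{s-2})\Phi_{s,\ell},\qquad E_cU_\epsilon=(1-c)(\lambda_{s-1+\epsilon}-\lambda_{s-1})U_\epsilon,$$

and $\operatorname{div}^2$ annihilates both families. Differentiating and using (11), we find

$$E_c\Psi_c=\big[(d+2s-4)-\kappa(1-c)(d+2s-2)\big]\Phi_{s,s-2}=0 .$$

The antipodal map preserves (3), so $W_c$ solves it.

### B. Positivity and normalization

The scalar Bunch–Davies function of squared mass $-\lambda_\ell$ is [16]

$$G_\ell=\frac{\Gamma(-\ell)\Gamma(\ell+d)}{(4\pi)^{D/2}\Gamma(D/2)}\,\check\Phi_{0,\ell}.$$

Appendix C shows that, for noninteger $\ell$,

$$\nu(\ell)\check\Phi_{s,\ell}=G_\ell\,p^s+\operatorname{grad}(\cdots)+\operatorname{grad}'(\cdots), \tag{14}$$

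$$\nu(\ell)=-\frac{(\ell-s+1)(\ell+d+s-1)\,\Gamma(-\ell-1)\Gamma(\ell+d-1)}{(4\pi)^{D/2}\Gamma(D/2)}.$$

The function $\nu$ has a simple pole at $\ell=s-2$ with residue $\mathcal N$.

Let $J,J'$ satisfy (6). Then $\check U_\epsilon(J,J')=0$ for all small $\epsilon$. By (11) and (12),

$$W_c(J,J')=\mathcal N\,\partial_\ell\check\Phi_{s,\ell}(J,J')\big|_{\ell=s-2}=\lim_{\ell\to s-2}\nu(\ell)\check\Phi_{s,\ell}(J,J'). \tag{15}$$

Let $\hat J_\ell$ and $\hat J'_\ell$ be the tensors on $S^d$ obtained by integrating $J$ against $K_{s,\ell}(-x)$ and $J'$ against $K_{s,\ell}(x')$. These transforms commute with $O(D)$. Since $K_{s,s-2}$ is pure gauge, $\hat J_{s-2}=0$. Therefore

$$W_c(J,J')=\mathcal N\,\big\langle\,\partial_\ell\hat J_\ell\big|_{\ell=s-2},\ \hat J'_{2-d-s}\big\rangle. \tag{16}$$

The tensor $\hat J'_{2-d-s}$ is divergence-free on $S^d$. This follows from an identity familiar in anti-de Sitter space [19]:

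$$\operatorname{div}_{S^d}K_{s,2-d-s}={\rm const}\cdot\chi K_{s-1,1-d-s}. \tag{17}$$

To prove it, note that the divergence is conformally covariant at this weight, so it suffices to take $x=x_0$. There $O(D)$ covariance allows only the structure on the right. By (8), the right side of (17) is the gradient of a TT field, so $J'$ annihilates it.

It follows that only the representations $[j,s]$ contribute to (16). The same is true of (5). We may therefore replace $J$ and $J'$ by their parts that are purely spatial and TT on each slice. These parts are conserved in spacetime, so the gradients in (14) drop out of (15).

What remains is the scalar function $G_\ell$ acting on Cartesian components that have only spatial indices and angular momenta $j\ge s$. These terms of the scalar mode sum are regular at $\ell=s-2$, and there they give (5). Hence $W_c(J,J')=W_{\rm phys}(J,J')$. In particular, $W_c$ is positive on observables and has their canonical commutator.

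### C. Uniqueness

Let $F$ be any covariant kernel that is holomorphic in the cut plane and solves (3). Its divergence is TT. Taking the divergence of (3) and using (4) gives

$$(1-c)\,\tilde L\operatorname{div}F=0 .$$

Thus $\operatorname{div}F$ has degree $s-1$, and by Appendix B it is fixed by one constant. If that constant vanishes, $F$ is TT of degree $s-2$, and Appendix B makes it a multiple of $\check\Phi_{s,s-2}$.

The solution space therefore has dimension at most two. It contains $W_c$ and $\check\Phi_{s,s-2}$, which are independent because only the second vanishes on observables. The normalization fixes the coefficient of $W_c$, leaving

$$W=W_c+\alpha\,\check\Phi_{s,s-2}. \tag{18}$$

This proves part 1.

## VI. The gauge-fixing parameter and the light cone

For $Z>1$ the commutator equals, up to a sign fixed by the time order,

$$\operatorname{Disc}W=W(Z+i0)-W(Z-i0).$$

For $c=c_*$ we have $\kappa=1$. The two terms in (12) are then harmonic of the *same* degree $s-2+\epsilon$, and their difference vanishes at $\epsilon=0$. Dividing by $\epsilon$ and taking the limit shows that

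$$\Psi_{c_*}\ \text{is a harmonic ambient tensor of integer degree } s-2. \tag{19}$$

For other values of $c$,

$$\Psi_c=\Psi_{c_*}+\frac{c_*-c}{1-c}\,\partial_\epsilon U_\epsilon\big|_{\epsilon=0}. \tag{20}$$

### A. Even dimensions

By (19) and Appendix A, $W_{c_*}$ and $\check\Phi_{s,s-2}$ are rational in $Z$, with their only pole at $Z=1$. Their two boundary values agree for $Z\neq1$, so the commutator is supported on the light cone.

For general $c$, Eq. (A3) gives $\operatorname{Disc}\check U_\epsilon=-2i(-1)^s\sin(\pi\epsilon)\,U_\epsilon$. Combining this with (11) and (20), we obtain the exact tail:

$$\operatorname{Disc}W=-2\pi i(-1)^s\,\mathcal N\,\frac{c_*-c}{1-c}\,\Phi_{s,s-2}. \tag{21}$$

It does not depend on $\alpha$, and it vanishes only for $c=c_*$. This proves part 2.

One consequence does not depend on the gauge. In even dimensions, two observables commute whenever no null geodesic joins their supports, whatever the topology of those supports.

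### B. Odd dimensions

We measure components in an orthonormal frame that contains the tangent to the geodesic from $x'$ to $x$ and is parallel along it.

For $c=c_*$, Eqs. (19) and (A3) and the estimate in Appendix A give $\operatorname{Disc}W=O(Z^{-\Delta})$ for every $\alpha$.

For $c\ne c_*$, Eq. (21) holds up to terms $O(Z^{-\Delta}\ln Z)$. By Appendix B, the longitudinal component of $\Phi_{s,s-2}$ is a nonzero multiple of $P_{s,s-2}(Z)$, which behaves as $Z^{-2}$. Since $\Delta\ge3$, the bound $O(Z^{-\Delta})$ fails.

To see that the exponent is optimal, let $F$ be any smooth covariant kernel on $Z>1$ that differs from $\operatorname{Disc}W_c$ by gradients in $x$ and $x'$. Appendix C shows that

$$\mathcal I[F]\equiv\sum_{k=0}^s(-1)^k\,k!\,g_k^{(s-k)}=\operatorname{Disc}G^{(s)}_{s-2}\sim{\rm const}\cdot Z^{-\Delta-s}, \tag{22}$$

with a nonzero constant. Superscripts in parentheses denote $Z$-derivatives.

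In our frame, $F$ is a polynomial in the transverse structure $p-Zq/(Z^2-1)$ and the longitudinal structure $q/(Z^2-1)$. Its coefficients are fixed linear combinations of the frame components. If these components were $o(Z^{-\Delta})$, we would have $g_k=o(Z^{-\Delta-k})$.

Now integrate $\mathcal I[F]$ against $\varphi(Z/T)$, where $\varphi\ge0$ is a bump function supported in $(1,2)$. Integration by parts gives $o(T^{1-\Delta-s})$ as $T\to\infty$, which contradicts (22). This proves part 3.

### C. The longitudinal component

For $c=c_*$ there is a natural choice of $\alpha$. The tensor $\eta=x\cdot\partial_u\Psi_{c_*}$ is TT of degree $s-1$, and the tangent part of $\Psi_{c_*}$ is $\Psi_{c_*}-(u\cdot x)\eta$. Setting $u=x'$, as in Appendix B, shows that its longitudinal component is a combination of $P_{s,s-2}$ and $ZP_{s,s-1}$. Comparing power series gives

$$P_{s,s-2}+(D+2s-3)\,ZP_{s,s-1}=D+2s-2 .$$

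Hence exactly one $\alpha$ makes the longitudinal component of $W$ constant. For that choice, the commutator vanishes when all its indices at one point are contracted with the geodesic direction. This is a dS analogue, for every spin, of the geodesic transversality discussed in [13].

### D. The graviton in four dimensions

Let $s=2$, $D=4$, $c=2/5$ and $y=1-Z$. With the choice of $\alpha$ just made,

$$W=-\frac1{144\pi^2}\left[\Big(\frac{12}{y^2}+21\Big)p^2+\Big(\frac{32}{y^3}+\frac{24}{y^2}+\frac{24}{y}\Big)pq+\Big(\frac{12}{y^4}+\frac6{y^3}+\frac3{y^2}\Big)q^2\right]. \tag{23}$$

The intrinsic form follows by substituting $p\to\nabla_\mu\nabla_{\mu'}Z$ and $q\to\nabla_\mu Z\,\nabla_{\mu'}Z$, symmetrizing, and removing traces. Equation (23) is verified directly in Appendix D.

Away from $x=x'$, the commutator is

$$\frac{i\,{\rm sgn}(t-t')}{72\pi}\Big[-12\,\delta'\,p^2+(16\delta''-24\delta'+24\delta)\,pq-(2\delta'''-3\delta''+3\delta')\,q^2\Big], \tag{24}$$

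where $\delta=\delta(y)$.

### E. Partially massless fields

The pole of $\nu$ at $\ell=r-1$, for $0\le r\le s-2$, corresponds to the partially massless field with a gauge parameter of rank $r$. Put $m=s-r$ and replace (10) by

$$U_\epsilon=\gamma\,\langle\chi^mK_{r,\,s-1+\epsilon},\ \chi'^mK'_{r,\,1-d-s-\epsilon}\rangle .$$

This is harmonic of degree $r-1+\epsilon$, and it is $\operatorname{grad}'^{\,m}$ of a TT field. We have $\operatorname{grad}^m\Phi_{r,s-1}=0$, so the argument of Sec. IV B gives $U_0=\Phi_{s,r-1}$ for suitable $\gamma$. Therefore $\Psi=\partial_\epsilon[\Phi_{s,r-1+\epsilon}-U_\epsilon]_{\epsilon=0}$ is harmonic of degree $r-1$.

In even dimensions, the kernel $(\operatorname{Res}_{\ell=r-1}\nu)\,\check\Psi$ is thus rational and has no tail. As in (15), it equals the limit of the massive function (14) on traceless test tensors that annihilate $\operatorname{grad}^m\Lambda$ for all TT fields $\Lambda$. We do not address positivity in this case.

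## VII. Concluding remarks

### A. Covariance, analyticity and the Krein two-point function

Covariance, analyticity and positivity on observables hold together for every $c\ne1$. No separate pure-trace sector is needed, since the traceless kernel already reproduces all observables.

The value $c_*$ is selected by the long-distance behavior. In even dimensions it gives a Krein two-point function that is identically zero off the light cone. For the four-dimensional graviton it is $c=2/5$, the value that [1] sought to relax.

The construction also shows how the graviton differs from the minimally coupled scalar. Both two-point functions arise as derivatives with respect to $\ell$, which produce logarithms. For a gauge field, the logarithm can be cancelled against the pure-gauge family $U_\epsilon$. The scalar has no such family.

### B. Outlook

The symmetric part of (23) grows linearly in $|Z|$, although observables see only (5). We have not treated time-ordered products, which contain contact terms in gauges of this kind [14]. Half-integer spins, mixed symmetries and interactions also remain outside this work.

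## Appendix A: Some useful relations

Fix $x'$ and put $x_\perp=x-Zx'$. Let $h$ be holomorphic near $x=x'$, obey $\Box h=-\lambda_\ell h$, and generate a finite-dimensional representation of the stabilizer of $x'$. The Cartesian components of the harmonic kernels above are of this type.

Expand $h$ in homogeneous harmonic polynomials $H_n(x_\perp)$, using $x_\perp^2=1-Z^2$. Each radial coefficient obeys

$$(1-Z^2)f''-(D+2n)Zf'+(\lambda_\ell-\lambda_n)f=0$$

and is regular at $Z=1$. Hence $h$ is a finite sum,

$$h=\sum_nP_{n,\ell}(Z)\,H_n(x_\perp),\qquad P_{n,\ell}={}_2F_1\Big(n-\ell,\ n+\ell+d;\ \tfrac D2+n;\ \tfrac{1-Z}2\Big). \tag{A1}$$

The $H_n$ depend holomorphically on $\ell$ if $h$ does. It follows that $\check h=\sum_n(-1)^nP_{n,\ell}(-Z)H_n$ is holomorphic for $Z\notin[1,\infty)$.

Euler's transformation [20] gives

$$P_{n,\ell}=\Big(\tfrac{1+Z}2\Big)^{1-D/2-n}{}_2F_1\Big(\tfrac D2+\ell,\ 1-\tfrac D2-\ell;\ \tfrac D2+n;\ \tfrac{1-Z}2\Big).$$

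For even $D$ and integer $\ell\ge-1$ this series terminates. Then $\check h$ is rational, with its only pole at $Z=1$.

For generic $\ell$, the connection formula at infinity [20] reads $P_{n,\ell}=a_n(\ell)Q_{n,\ell}+a_n(-d-\ell)Q_{n,-d-\ell}$, where

$$Q_{n,\ell}=Z^{\ell-n}\,{}_2F_1\Big(\tfrac{n-\ell}2,\tfrac{n-\ell+1}2;1-\tfrac d2-\ell;Z^{-2}\Big),\qquad a_n(\ell)=\frac{2^{n-\ell}\,\Gamma(\frac D2+n)\Gamma(d+2\ell)}{\Gamma(n+\ell+d)\Gamma(\frac D2+\ell)}. \tag{A2}$$

Under $Z\to e^{\mp i\pi}Z$, the function $Q_{n,\ell}$ is multiplied by $(-1)^ne^{\mp i\pi\ell}$. Therefore

$$\operatorname{Disc}\check h=-2i\sin(\pi\ell)\,h+R[h], \tag{A3}$$

$$R[h]=2i\big(1+(-1)^d\big)\sin(\pi\ell)\sum_na_n(-d-\ell)\,Q_{n,-d-\ell}\,H_n .$$

For even $D$, $R[h]=0$. For odd $D$, the factor $\sin\pi\ell$ cancels the simple pole of $\Gamma(-d-2\ell)$, so $R[h]$ is holomorphic near each integer $\ell\ge-1$. By continuity, (A3) holds at those integers too.

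Along a timelike geodesic $x=x'\cosh\tau+e\sinh\tau$ we have $R[h]=O(Z^{-d-\ell})$. A derivative with respect to $\ell$ costs at most a factor $\ln Z$.

The same bounds hold for the frame components of a harmonic tensor $h$ with $(x\cdot\partial_u)^2h=0$. Indeed, the transverse frame vectors are constant, and the tangent vector is $x+e^{-\tau}(e-x')$. At most one factor of $x$ can contribute. That contribution is bounded by applying (A3) to the harmonic tensor $x\cdot\partial_uh$, of degree $\ell+1$, which gives

$$x\cdot\partial_uR[h]=-R[x\cdot\partial_uh]=O(Z^{-d-\ell-1}).$$

## Appendix B: Mathematical relations underlying Eqs. (11) and (18)

Let $F$ be a covariant traceless bitensor of rank $r\le s$ at $x$ and rank $s$ at $x'$, regarded as a tangent ambient tensor. Setting $u=x'$ gives $f(Z)(u'\cdot x)^s$. We call $f$ the *longitudinal component*.

**If $\operatorname{div}F=0$ and $f=0$, then $F=0$.** By analyticity we may work on the real sphere. Suppose $F\ne0$, and let $j$ be the largest integer with $F_j=(x'\cdot\partial_u)^jF\neq0$. Since $f=0$, the rank $k=r-j$ of $F_j$ is at least one.

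The tensor $F_j$ is TT and orthogonal to both $x$ and $x'$. It is therefore an intrinsic TT tensor on each sphere $Z={\rm const}$. Parametrize such a sphere by a unit vector $\mathbf n$. By covariance, $F_j$ is a multiple of the trace-free part $T_k$ of

$$(u'\cdot\mathbf n)^{s-k}\,\big(\mathrm d(u'\cdot\mathbf n)\big)^k .$$

But $\operatorname{grad}T_{k-1}=(s-k+1)T_k\neq0$, and a nonzero gradient on a compact sphere is orthogonal to every TT tensor. This is a contradiction.

Suppose in addition that $F$ has degree $\ell$. Then $f(Z)(u'\cdot x)^s$ solves the scalar equation, and $(u'\cdot x)^s$ is a harmonic polynomial in $x_\perp$. Thus $f$ is a multiple of $P_{s,\ell}(Z)$ if it is regular at $Z=1$, and of $P_{s,\ell}(-Z)$ if it is regular at $Z=-1$. In either case $F$ is fixed by one constant.

## Appendix C: Mathematical relations underlying Eqs. (14) and (22)

**Equation (14).** Put $t_k=\omega^\ell\chi^k(x\cdot\zeta)^k(u\cdot\zeta)^{s-k}$. Then

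$$u\cdot\partial_x\big[\omega^\ell\chi^{k-1}(x\cdot\zeta)^k(u\cdot\zeta)^{s-k}\big]=(\ell-k+1)\,t_k+k\,t_{k-1}.$$

Writing $\simeq$ for equality modulo gradients, we obtain

$$K_{s,\ell}=\sum_k(-1)^k\binom sk t_k\simeq\sum_k\frac{s!}{(s-k)!\,\ell(\ell-1)\cdots(\ell-k+1)}\,t_0=\frac{\ell+1}{\ell-s+1}\,t_0 .$$

The last sum is evaluated by induction on $s$.

For null $u,u'$, the $S^d$ contraction of $(u\cdot\zeta)^s$ with $(u'\cdot\zeta)^s$ equals $p^s$ plus terms containing $u\cdot\xi$ or $u'\cdot\xi$. Those terms are gradients, because $\omega^\ell\,u\cdot\xi$ is proportional to $u\cdot\partial_x\omega^{\ell+1}$. Hence

$$\Phi_{s,\ell}\simeq\frac{(\ell+1)(\ell+d-1)}{(\ell-s+1)(\ell+d+s-1)}\,\Phi_{0,\ell}\,p^s,$$

which is equivalent to (14).

**Equation (22).** We have

$$\operatorname{grad}\big[g\,(u'\cdot x)\,q^kp^{s-1-k}\big]=g'q^{k+1}p^{s-1-k}+(k+1)\,g\,q^kp^{s-k}.$$

Repeated use of this identity shows that any kernel (2) satisfies

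$$F\simeq h\,p^s\quad\text{for every }h\text{ with }h^{(s)}=\mathcal I[F]. \tag{C1}$$

For $D\ge5$, $\mathcal I$ is unchanged by arbitrary gradients, covariant or not. To see this, choose two totally null complex 2-planes orthogonal to $x$ and $x'$, with bases satisfying $e_a\cdot e'_b=\delta_{ab}$. Restrict $F$ to the points $x+z^ae_a$ and $x'+z'^ae'_a$, with $u=v^ae_a$ and $u'=v'^ae'_a$. Then $Z$ becomes $Z+z\cdot z'$, and $p=v\cdot v'$.

The operator $S=(\partial_{z^1}\partial_{v^2}-\partial_{z^2}\partial_{v^1})^s$ is a component of the spin-$s$ curvature. It commutes with $v\cdot\partial_z$ and annihilates tensors of rank $s-1$, so it annihilates every gradient. At $z=z'=0$, the quantity $SS'(h\,p^s)$ is a nonzero constant times $h^{(s)}$. By (C1), $SS'F$ is that constant times $\mathcal I[F]$, which proves the invariance.

Equations (11)–(14) now give $\mathcal I[W_c]=G^{(s)}_{s-2}$. This is a nonzero multiple of $P_{s,s-2}(-Z)$. For odd $D$, the product $\sin(\pi\ell)\,a_s(-d-\ell)$ has a nonzero limit at $\ell=s-2$. Equation (A3) then gives the asymptotic form in (22).

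## Appendix D: Verification of Eq. (23)

Let $D=4$, $s=2$ and $w=1-Z^2$. For a kernel (2) one finds $\operatorname{div}F=(u'\cdot x)(A_0p+A_1q)$, where

$$A_0=-2Zg_0'-9g_0+wg_1'-5Zg_1-wg_2,$$

$$A_1=\tfrac12g_0'-\tfrac12Zg_1'-\tfrac{11}2g_1+\tfrac32wg_2'-13Zg_2 .$$

Furthermore,

$$\operatorname{grad}\operatorname{div}F=A_0p^2+(A_0'+2A_1)pq+A_1'q^2,$$

$$\operatorname{div}^2F=(u'\cdot x)^2\,(-ZA_0'-5A_0+wA_1'-6ZA_1),$$

$$\begin{aligned}-LF={}&(wg_0''-4Zg_0'-4g_0-2Zg_1)\,p^2\\&+(wg_1''-8Zg_1'-10g_1-4g_0'-8Zg_2)\,pq\\&+(wg_2''-12Zg_2'-14g_2-2g_1')\,q^2 .\end{aligned}$$

Take $F$ to be the square bracket in (23). Then

$$A_0=-40y^{-3}-20y^{-2}-90,\qquad A_1=-60y^{-4}-80y^{-3}-90y^{-2}-90y^{-1}.$$

These give $\operatorname{div}^2F=0$. Both $LF$ and $-\frac25\operatorname{grad}\operatorname{div}F$ equal

$$\Big(\frac{16}{y^3}+\frac8{y^2}+36\Big)p^2+\Big(\frac{96}{y^4}+\frac{80}{y^3}+\frac{72}{y^2}+\frac{72}y\Big)pq+\Big(\frac{96}{y^5}+\frac{96}{y^4}+\frac{72}{y^3}+\frac{36}{y^2}\Big)q^2 .$$

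Thus (3) holds with $c=2/5$.

The finite part of $G_\ell$ at $\ell=0$ is $G=(y^{-1}-\ln y)/8\pi^2$, up to a constant. We have

$$\mathcal I[F]=-18\,(2y^{-3}+y^{-2})=-144\pi^2G''.$$

By (C1), the kernel (23) therefore agrees with $G\,p^2$ on conserved traceless tensors. It has the required normalization and, by Sec. V C, is of the form (18). Finally, the longitudinal component of $F$ is constant:

$$\tfrac14(1+3Z^2)g_0-\tfrac34Zwg_1+\tfrac34w^2g_2=24 .$$
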